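\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tw}{tw}
\newcommand{\CC}{\mathcal{C}}
\def\dd{\hbox{-}}
\newcounter{claim}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{claim}\noindent(\theclaim) \emph{#1}\par\medskip}

\title[(Even hole, diamond, pyramid)-free graphs]{Tree decompositions of\\ (even hole, diamond, pyramid)-free graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abrishami, Chudnovsky, Hajebi, and Spirkl proved that graphs with no induced $C_4$, diamond, theta, pyramid, prism, even wheel, or $K_t$ have treewidth bounded in terms of $t$. In particular, this holds for (even hole, diamond, pyramid, $K_t$)-free graphs. We give a short proof of their theorem, which quotes no earlier result and yields the bound $45(t-1)$. The key observation is that among any three pairwise non-adjacent vertices of a minimal separator, the closed neighborhood of one separates the other two. From this we obtain balanced separators consisting of at most fifteen cliques, without using central bags, non-crossing decompositions, degeneracy, or Ramsey's theorem.
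\end{abstract}

\maketitle

\section{Introduction}

We consider finite simple graphs, and we identify a set of vertices with the subgraph it induces. A \emph{tree decomposition} of a graph $G$ assigns a subset of $V(G)$, called a \emph{bag}, to each node of a tree, so that both ends of each edge lie in a common bag, and the nodes whose bags contain any given vertex form a non-empty subtree. Its \emph{width} is one less than the size of its largest bag, and the least possible width is the \emph{treewidth} $\tw(G)$.

A \emph{hole} is an induced cycle with at least four vertices; it is \emph{even} if it has an even number of vertices, and $C_4$ is the hole with four. The \emph{diamond} is $K_4$ minus an edge. For a list $\mathcal{H}$ of graphs, \emph{$\mathcal{H}$-free} means having no induced subgraph isomorphic to a graph in the list. Even-hole-free graphs with no triangle have treewidth at most five \cite{cshv}, and in fact at most four \cite{mt}. On the other hand, the layered wheels of Sintiari and Trotignon \cite{st} show that the treewidth of (even hole, pyramid, $K_4$)-free graphs is unbounded. Abrishami, Chudnovsky, Hajebi, and Spirkl \cite{tw4} showed that diamonds are unavoidable in such examples, and our purpose is to give a simpler proof of their result.

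The statement needs a few definitions. We write $N(v)$ for the set of neighbors of a vertex $v$, and put $N[v]=N(v)\cup\{v\}$ and $N_H(v)=N(v)\cap H$. For a set $X$, we put $N[X]=\bigcup_{v\in X}N[v]$ and $N(X)=N[X]\setminus X$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A set $X$ \emph{separates} $a$ from $b$ if $a$ and $b$ lie in different components of $G\setminus X$. Connected sets are non-empty, while cliques may be empty. Paths in $G$ are induced, and $P^*$ is the \emph{interior} of a path $P$, obtained by deleting its ends. If $P^*\subseteq L$, then $P$ is a path \emph{through} $L$.

A \emph{pole} is a single vertex or a triangle. A \emph{frame} is a graph formed by two disjoint poles and three paths from one to the other, with no further edges, where the paths are disjoint except that a one-vertex pole is an end of all three. The three usual \emph{three-path configurations} are frames. Namely, a frame is
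\begin{itemize}
\item a \emph{theta} if its poles are two non-adjacent vertices;
\item a \emph{pyramid} if its poles are a triangle and a vertex with at most one neighbor in that triangle;
\item a \emph{prism} if both poles are triangles.
\end{itemize}
Let $H$ be a hole and let $v\notin H$. Following \cite{tw4}, we call $(H,v)$ a \emph{wheel} if $v$ has three pairwise non-adjacent neighbors in $H$. We call it an \emph{even wheel} if either it is a wheel and $|N_H(v)|$ is even, or $N_H(v)$ is the union of two disjoint edges.

Write $\CC$ for the class of ($C_4$, diamond, theta, pyramid, prism, even wheel)-free graphs, and $\CC_t$ for the class of its $K_t$-free members. We prove the main theorem of \cite{tw4} in the following explicit form.

\begin{theorem}\label{thm:main}
For every integer $t\geq 1$, every graph in $\CC_t$ has treewidth at most $45(t-1)$.
\end{theorem}

Each theta, prism, and even wheel has an even hole, so the same bound holds for (even hole, diamond, pyramid, $K_t$)-free graphs.

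The proof in \cite{tw4} decomposes the graph along a family of nearly non-crossing star cutsets, finds a balanced separator in the resulting central bag, and lifts it back to the graph. It imports a cutset theorem from \cite{dsv}, and a degeneracy lemma and a treewidth bound from \cite{tw3}; its bound involves the Ramsey number $R(t,4)$. That method was developed further in \cite{ti1} to bound the tree independence number of $\CC$, and bounded treewidth was later established for all (even hole, diamond, $K_t$)-free graphs in \cite{tw11}. Our argument does need pyramids to be excluded. In exchange it is elementary and self-contained, and it also gives the theorem of \cite{ti1}, as we explain at the end.

\subsection{Proof outline}
It is enough to find small balanced separators. We prove two statements about a graph $G\in\CC$:
\begin{enumerate}[(i)]
\item for every weight function, there is a balanced separator $N[Y]$ with $|Y|\leq 2$;
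\item every two non-adjacent vertices are separated by a union of seven cliques.
\end{enumerate}
By (ii), all vertices outside a single clique can be cut off from most of the weight by seven cliques. We delete the exceptional clique, apply (i), and replace each of the two neighborhoods by seven cliques. This gives a balanced separator made of fifteen cliques.

Both (i) and (ii) come from one lemma. Wheels give rise to star cutsets, and it follows that no minimal separator of $G$ contains an asteroidal triple (Lemma~\ref{lem:asteroidal}). A greedy choice then finds, in a minimal separator, two vertices whose neighborhoods confine the weight at least as well as the whole separator does (Lemma~\ref{lem:two}). Applying this to the neighborhood of a maximal connected set gives (i). Applying it to the neighborhood of one vertex, and then using a parity lemma, gives (ii).

The simplification lies in Lemma~\ref{lem:two} and its two uses; several other ingredients are borrowed. The plan of combining statements like (i) and (ii) is due to Chudnovsky, Gartland, Hajebi, Lokshtanov, and Spirkl \cite{tw15}. Our last step is an easy case of a principle that appears there and in \cite{ti2,hs}; see \cite{ti8} for a recent application. Statement (i) with a larger constant is known for wider classes \cite{tw15,ti2}, by Ramsey-type arguments, and the growth of a connected set in its proof is a form of the Gy\'arf\'as path argument \cite{gyarfas}. The parity lemma (Lemma~\ref{lem:common}) is from \cite{tw4}, as is the idea of enlarging a star cutset by common neighbors so that this lemma applies. Our greedy choice plays the role of the partial order on vertices used there. Further sources are given where they are relevant.

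\subsection{Organization}
Section~\ref{sec:tools} collects basic facts about balanced separators, three-path configurations, and wheels. Section~\ref{sec:nbhd} proves the key lemma and statement (i). Section~\ref{sec:shrink} proves statement (ii) and Theorem~\ref{thm:main}.

\section{Tools}\label{sec:tools}

The statements in this section are known, or are variants of known ones, but we prove them all. We will use without reference that in a graph in $\CC$, \emph{two distinct non-adjacent vertices have at most one common neighbor}, since two common neighbors would create a $C_4$ or a diamond. In particular, \emph{every component of $N(v)$ is a clique}, for every vertex $v$.

\subsection{Balanced separators}
A \emph{weight function} on $G$ is a map $w:V(G)\to[0,1]$ of total weight at most $1$. A set of vertices is \emph{heavy} if its total weight exceeds $\frac12$, and $X$ is a \emph{$w$-balanced separator} if $G\setminus X$ has no heavy component. Any two heavy sets intersect. Hence, if some connected heavy set is disjoint from $X$, then $G\setminus X$ has exactly one heavy component, and it contains that set. The next lemma is standard; see \cite{rs,hw}.

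\begin{lemma}\label{lem:tw}
If a graph $G$ has a $w$-balanced separator of size at most $k$ for every weight function $w$, then $\tw(G)\leq 3k$.
\end{lemma}

\begin{proof}
We show by induction on $|U|$ that if $W\subseteq U\subseteq V(G)$ and $|W|\leq 2k+1$, then $U$ has a tree decomposition of width at most $3k$ with a bag containing $W$. One bag suffices if $|U|\leq 3k+1$. Otherwise, enlarge $W$ to size $2k+1$, spread weight $1$ uniformly over $W$, and let $X$ be the intersection of $U$ with a balanced separator of size at most $k$. Each component $D$ of $U\setminus X$ has at most $k$ vertices in $W$. Thus $D\cup X$ misses a vertex of $W$, and by induction it has a decomposition with a bag containing $(D\cap W)\cup X$. Join the nodes of these bags to a new node with bag $W\cup X$.
\end{proof}

\subsection{Three-path configurations}

\begin{lemma}\label{lem:frame}
If a frame is an induced subgraph of a graph in $\CC$, then the union of its poles is a clique.
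\end{lemma}

\begin{proof}
The frame is not a theta, a pyramid, or a prism. So its poles are either two adjacent vertices, or a triangle and a vertex with at least two neighbors in it. In the second case that vertex is adjacent to the whole triangle, as there is no diamond.
\end{proof}

We will build frames from the following pieces. A \emph{tripod} is a graph formed by a pole and three paths starting in it, with no further edges, where the paths are disjoint except that a one-vertex pole belongs to all three. These paths, which may have length zero, are its \emph{legs}, and their last vertices are its \emph{ends}.

Let $P$ be a path from $x$ to $z$, and let $F$ be a path from $y$ to $f$, disjoint from $P$, in which $f$ is the unique vertex with a neighbor in $P$ (possibly $y=f$). Let $\ell$ and $r$ be the first and last neighbors of $f$ in $P$. We denote by $T(P,F)$ the induced subgraph obtained from $P\cup F$ by deleting the vertices of $P$ strictly between $\ell$ and $r$. It is a tripod with ends $x,y,z$. Its pole is $\{\ell\}$ if $\ell=r$, is $\{f,\ell,r\}$ if $\ell$ and $r$ are adjacent, and is $\{f\}$ otherwise.

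\subsection{Wheels}
Let $H$ be a hole. A vertex $v\notin H$ is \emph{minor for $H$} if $N_H(v)$ is a clique, and \emph{major for $H$} otherwise.

\begin{lemma}\label{lem:major}
Let $G\in\CC$ and let $v$ be major for a hole $H$. Then $N_H(v)$ has at least three components, each with at most two vertices, and $|N_H(v)|$ is odd.
\end{lemma}

\begin{proof}
The components of $N_H(v)$ are cliques, so each has at most two vertices, and there are at least two of them. If there were exactly two, then $H\cup\{v\}$ would be a theta, a pyramid, or an even wheel. Hence $(H,v)$ is a wheel, and it is not even.
\end{proof}

If $v$ is major for $H$, a \emph{sector} of $(H,v)$ is a path $Q$ in $H$ whose interior is a component of $H\setminus N(v)$. (Such paths are called long sectors in \cite{tw4}.) The ends of $Q$ are adjacent to $v$, and $Q\cup\{v\}$ is a hole.

\begin{lemma}[\cite{tw4}]\label{lem:common}
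Let $G\in\CC$. If two adjacent vertices $u,v$ are both major for a hole $H$, then they have a common neighbor in $H$.
\end{lemma}

\begin{proof}
Otherwise each neighbor of $v$ in $H$ lies in the interior of a sector of $(H,u)$. If a sector $Q$ contains such a neighbor, then $v$ is major for the hole $Q\cup\{u\}$, so by Lemma~\ref{lem:major} it has an even number of neighbors in $Q^*$. Summing over the sectors shows that $|N_H(v)|$ is even, contrary to Lemma~\ref{lem:major}.
\end{proof}

\begin{lemma}\label{lem:jump}
Let $G\in\CC$, let $H$ be a hole, and let $F$ be a path in $G\setminus H$ with distinct ends $f,g$, such that $f$ and $g$ have neighbors in $H$ and $F^*$ is anticomplete to $H$. Suppose that $g$ is minor, and that either $f$ is minor or $N_H(f)\cap N_H(g)=\emptyset$. Then $N_H(f)\cup N_H(g)$ is a clique.
\end{lemma}

\begin{proof}
Suppose first that $N_H(f)\cap N_H(g)=\emptyset$. Let $P$ be the path $H\setminus N_H(g)$, and let $Z$ be the pole of $T(P,F\setminus\{g\})$. Adding $g$ and $N_H(g)$ to this tripod gives a frame, whose second pole is $N_H(g)$ or $N_H(g)\cup\{g\}$. By Lemma~\ref{lem:frame}, $Z\cup N_H(g)$ is a clique. Hence $f\notin Z$, which means that $Z=N_H(f)$, and we are done.

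Now suppose that $N_H(f)$ and $N_H(g)$ are intersecting cliques. If their union is not a clique, then they are distinct edges with a common end $h$. But then $h$ has exactly four neighbors in the hole $(H\setminus\{h\})\cup F$, contrary to Lemma~\ref{lem:major}.
\end{proof}

The last tool is a version for $\CC$ of the star cutset theorem for wheels \cite{achrs,dsv}. Its proof begins in the same way as that of \cite[Theorem~2.1]{ti2}.

\begin{lemma}\label{lem:wheel}
Let $G\in\CC$ and let $y$ be major for a hole $H$. Then no path in $G\setminus N[y]$ joins two different components of $H\setminus N(y)$.
\end{lemma}

\begin{proof}
The following holds for every hole $H$ for which $y$ is major.

\sta{\label{nested}If $p\notin N[y]$ is major for $H$, then $N_H(p)$ is contained in a sector of $(H,y)$.}

At most one neighbor of $p$ is adjacent to $y$, so $p$ has a neighbor $h$ in the interior of some sector $Q$. By Lemma~\ref{lem:major}, some component of $N_H(y)$ contains neither end of $Q$, and so $R=H\setminus N[Q]$ is a path containing a neighbor of $y$. If $p$ has a neighbor in $R$, take a shortest path $F$ from $p$ to $N(y)$ in $R\cup\{p\}$. Lemma~\ref{lem:jump}, applied to $F$ and the hole $Q\cup\{y\}$, then says that $h$ is adjacent to $y$, which is false. Thus $N_H(p)\subseteq N[Q]$, and this holds for every sector whose interior contains a neighbor of $p$.

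Let $a,b$ be the ends of $Q$, and let $a',b'$ be their respective neighbors in $H\setminus Q$. If $p$ is adjacent to exactly one of $a',b'$, then $p$ is major for both $H$ and $Q\cup\{y\}$, and its numbers of neighbors in these holes differ by one, contrary to Lemma~\ref{lem:major}. Suppose that $p$ is adjacent to both. One of them, say $a'$, is not adjacent to $y$, and so lies in the interior of a sector $Q'$ with $Q\cap Q'=\{a\}$. Then $h\in N[Q']$, so $h$ is adjacent to $a$. Now the non-adjacent vertices $h,a'$ have two common neighbors $a,p$, which is impossible. So $N_H(p)\subseteq Q$, and \eqref{nested} follows.

\medskip
Suppose that the lemma fails. Keeping $y$ fixed, choose $H$ and an offending path $P=p_0\dd\cdots\dd p_k$ with $k$ minimum. Then $P^*$ is disjoint from $H$, and $N_H(p_i)\subseteq N(y)$ for $2\leq i\leq k-2$.

\sta{\label{allminor}Every vertex of $P^*$ is minor for $H$.}

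Suppose that $p\in P^*$ is major, and let $Q$ be the sector given by \eqref{nested}. Replace by $p$ the part of $Q$ strictly between the first and last neighbors of $p$. In the new hole, $y$ has the same neighbors as before, $p$ is in the interior of the modified sector, and the other sectors are unchanged. Some end of $P$ lies in the interior of one of these other sectors, and the subpath of $P$ from $p$ to that end contradicts the choice of $k$. This establishes \eqref{allminor}.

\medskip
Let $q_1,\dots,q_m$ be the vertices of $P^*$ with a neighbor in $H$, in order, and put $J_i=N_H(q_i)$. By \eqref{allminor} and Lemma~\ref{lem:jump}, each $J_i$ and each $J_i\cup J_{i+1}$ is a clique. Since $p_0\in J_1$ and $p_k\in J_m$ are distinct and non-adjacent, we have $m\geq 3$. The sets $J_2,\dots,J_{m-1}$ lie in $N_H(y)$, and therefore in a single component $W$ of $N_H(y)$. Hence $J_1\cup J_m\subseteq N[W]$. It follows that $p_0$ and $p_k$ are the ends of the path $H\setminus W$, and that $H'=(H\setminus W)\cup P$ is a hole.

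By Lemma~\ref{lem:major}, $y$ is major for $H'$, and $|W|\leq 2$. Take $u\in J_2\subseteq W$. Then $u$ is adjacent to $q_2$ and to at least one of $p_0,p_k$, while $q_2$ is adjacent to neither of these. So $u$ is also major for $H'$. But $u$ is adjacent to $y$ and has no neighbor in $N_{H'}(y)=N_H(y)\setminus W$, contrary to Lemma~\ref{lem:common}.
\end{proof}

\section{Balanced separators and neighborhoods}\label{sec:nbhd}

The goal here is to find a balanced separator consisting of two closed neighborhoods. We begin with three vertices of a minimal separator. Let $L$ be connected and let $X\subseteq N(L)$ be a stable set of size three. A vertex of $X$ is \emph{$L$-central} if it has a neighbor in some path through $L$ joining the other two. Claim \eqref{tripod} below is a form of the familiar description of minimal connected sets attaching to three vertices, which is also used in \cite{tw4}.

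\begin{lemma}\label{lem:central}
Let $G\in\CC$, let $L$ and $R$ be anticomplete connected sets, and let $X\subseteq N(L)\cap N(R)$ be a stable set of size three. Then some vertex of $X$ is both $L$-central and $R$-central.
\end{lemma}

\begin{proof}
We first treat one side.

\sta{\label{tripod}There is an induced tripod $T_L\subseteq L\cup X$, with set of ends $X$, such that every vertex of $X$ in its pole is $L$-central.}

Choose a labeling $X=\{x,y,z\}$, a path $P$ from $x$ to $z$ through $L$, and a path $F\subseteq L\cup\{y\}$ from $y$ to a vertex $f$ with a neighbor in $P^*$, so that $F$ is as short as possible over all these choices. Then $F$ is disjoint from $P$, and $F\setminus\{f\}$ is anticomplete to $P^*$. Suppose that some vertex $q\in F$ has a neighbor in $\{x,z\}$, and take $q$ closest to $y$; say $q$ is adjacent to $x$. Note that $q\neq y$. The set $(F\cup P)\setminus\{x\}$ contains a path from $y$ to $z$, and this path passes through $L$ and contains $q$. So, with $x$ in the role of $y$, we could have chosen $F$ of length zero, a contradiction. Thus $F$ is anticomplete to $\{x,z\}$, and we may take $T_L=T(P,F)$. Its pole contains neither $x$ nor $z$, and contains $y$ only if $y=f$. This establishes \eqref{tripod}.

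\medskip
Define $T_R$ in the same way, and let $Z_L,Z_R$ be the two poles. A common vertex of the poles would belong to $X$ and satisfy the lemma, so assume they are disjoint. Then $T_L\cup T_R$ is an induced frame, and $Z_L\cup Z_R$ is a clique by Lemma~\ref{lem:frame}. This clique cannot meet both $L$ and $R$, so by symmetry we may assume that $Z_L\subseteq X$. As $X$ is stable, $Z_L=\{y\}$ for an $L$-central vertex $y$. Being an end of $T_R$ outside its pole, $y$ has only one neighbor in $T_R$. Hence $Z_R$ consists of that neighbor, and the other two legs of $T_R$ form a path showing that $y$ is $R$-central.
\end{proof}

\begin{lemma}\label{lem:asteroidal}
Under the hypotheses of Lemma~\ref{lem:central}, we can write $X=\{x,y,z\}$ so that $N[y]$ separates $x$ from $z$.
\end{lemma}

\begin{proof}
Let $y$ be both $L$-central and $R$-central. The two corresponding paths from $x$ to $z$ form a hole $H$, and $y$ has a neighbor in the interior of each. So $y$ is major for $H$, and $x,z$ lie in different components of $H\setminus N(y)$. Now apply Lemma~\ref{lem:wheel}.
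\end{proof}

We come to the key lemma.

\begin{lemma}\label{lem:two}
Let $G\in\CC$, let $w$ be a weight function on $G$, let $A$ be connected, and let $D$ be a heavy component of $G\setminus N[A]$. Then there is a set $Y\subseteq N(A)$ with $|Y|\leq 2$ such that every heavy component of $G\setminus N[Y]$ is contained in $D$.
\end{lemma}

\begin{proof}
Put $S=N(D)$, so $S\subseteq N(A)$, and suppose that the lemma fails. Then for every $Y\subseteq S$ with $|Y|\leq 2$, the graph $G\setminus N[Y]$ has a heavy component $B_Y\not\subseteq D$. Since $B_Y$ is connected and meets $D$, it meets $S$. Taking $Y=\emptyset$ shows that $S\neq\emptyset$. Write $B_x$ for $B_{\{x\}}$, and choose
\begin{itemize}
\item $x_1\in S$ with $|B_{x_1}|$ minimum;
\item $x_2\in S\cap B_{x_1}$ with $|B_{x_2}|$ minimum;
\item any $x_3\in S\cap B_{\{x_1,x_2\}}$.
\end{itemize}
Since $B_{\{x_1,x_2\}}\subseteq B_{x_1}\cap B_{x_2}$, for all $i<j$ we have $x_j\in B_{x_i}$ and $|B_{x_i}|\leq|B_{x_j}|$. In particular, $\{x_1,x_2,x_3\}$ is a stable set of size three.

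We claim that also $x_i\in B_{x_j}$ for all $i<j$. If not, then $x_i$ lies in another component of $G\setminus N[x_j]$, so the connected heavy set $B_{x_j}$ is disjoint from $N[x_i]$. Then $B_{x_j}\subseteq B_{x_i}\setminus\{x_j\}$, contrary to $|B_{x_i}|\leq|B_{x_j}|$.

Thus, for each $i$, the other two vertices lie in the same component of $G\setminus N[x_i]$. This contradicts Lemma~\ref{lem:asteroidal} with $L=A$ and $R=D$.
\end{proof}

\begin{theorem}\label{thm:dominated}
For every $G\in\CC$ and every weight function $w$ on $G$, there is a set $Y$ of at most two vertices such that $N[Y]$ is a $w$-balanced separator.
\end{theorem}

\begin{proof}
Suppose not. Then $G$ has a heavy component $G_0$. Choose a maximal connected set $A\subseteq G_0$ such that $G\setminus N[A]$ has a heavy component $D$; every single vertex of $G_0$ is a candidate. Let $Y\subseteq N(A)$ be given by Lemma~\ref{lem:two}. By assumption $G\setminus N[Y]$ has a heavy component $D'$, and so $D'\subseteq D$. In particular $D'\neq G_0$, and hence $Y\neq\emptyset$. But $A\cup Y$ is connected and $D'$ is disjoint from $N[A\cup Y]$, contrary to the maximality of $A$.
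\end{proof}

\section{Shrinking balanced separators}\label{sec:shrink}

It remains to replace the neighborhoods in Theorem~\ref{thm:dominated} by a few cliques. These are supplied by a second application of Lemma~\ref{lem:two}.

\begin{lemma}\label{lem:pair}
Let $a,b$ be distinct non-adjacent vertices of a graph $G\in\CC$. Then some union of at most seven cliques separates $a$ from $b$.
\end{lemma}

\begin{proof}
The vertices $a,b$ have at most one common neighbor. After deleting it, it suffices to show that six cliques are enough when there is none.

Put weight $1$ on $b$, so that a set is heavy exactly when it contains $b$. Apply Lemma~\ref{lem:two} to the connected set $\{a\}$ to obtain $Y\subseteq N(a)$ with $|Y|\leq 2$. Then $b\notin N[Y]$, and the component $B$ of $G\setminus N[Y]$ containing $b$ is disjoint from $N[a]$. For $y\in Y$, let $\mathcal{K}_y$ be the set of components of $N(y)$ that meet $N(B)$; recall that these are cliques. Define
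\[
Z=\Bigl(Y\cup\bigcup_{y\in Y}\,\bigcup_{K\in\mathcal{K}_y}K\Bigr)\setminus\{a\}.
\]
Then $N(B)\subseteq Z\subseteq N[Y]$. So $B$ is a component of $G\setminus Z$, and $a$ lies in a different component $A$. Consequently $N(A)\subseteq Z$, and $N(A)$ separates $a$ from $b$.

\sta{\label{three}For each $y\in Y$, at most three members of $\mathcal{K}_y$ meet $N(A)$.}

Otherwise, there are distinct $K_1,K_2,K_3\in\mathcal{K}_y$ that meet $N(A)$ and do not contain $a$, and so are subsets of $Z$. Choose $u_i\in K_i\cap N(A)$ and $x_i\in K_i\cap N(B)$, taking $x_i=u_i$ whenever $u_i\in N(B)$. By Lemma~\ref{lem:central} with $L=\{y\}$ and $R=B$, we may assume that $x_2$ has a neighbor in a path $P$ from $x_1$ to $x_3$ through $B$. Then $x_2$ is major for the hole $P\cup\{y\}$, so by Lemma~\ref{lem:major} it has two non-adjacent neighbors in $P$.

Let $P'$ be a path from $x_1$ to $x_3$ in the connected set $A\cup\{u_1,u_3,x_1,x_3\}$. By the choice of $x_1$ and $x_3$, the interior of $P'$ is anticomplete to $B$. Hence $H=P\cup P'$ is a hole, and it is disjoint from $K_2\cup\{y\}$. The adjacent vertices $x_2$ and $y$ are both major for $H$, the latter because it is adjacent to $x_1$ and $x_3$. But all their common neighbors lie in $K_2$, contrary to Lemma~\ref{lem:common}. This establishes \eqref{three}.

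\medskip
By \eqref{three}, for each $y\in Y$, three cliques cover $y$ together with all members of $\mathcal{K}_y$ that meet $N(A)$. So $N(A)$ is a union of at most six cliques.
\end{proof}

\begin{theorem}\label{thm:cliques}
For every $G\in\CC$ and every weight function $w$ on $G$, some union of at most fifteen cliques is a $w$-balanced separator.
\end{theorem}

\begin{proof}
Call a vertex $v$ \emph{peripheral} if there is a union $X_v$ of at most seven cliques such that $v$ lies in a component of $G\setminus X_v$ that is not heavy. In that case, every connected heavy set disjoint from $X_v$ lies in another component, and so is disjoint from $N[v]$.

By Lemma~\ref{lem:pair}, of any two distinct non-adjacent vertices at least one is peripheral. So the vertices that are not peripheral form a clique $K$. Apply Theorem~\ref{thm:dominated} to $G\setminus K$ and the restriction of $w$. We obtain a set $Y$ of at most two peripheral vertices such that every connected heavy set meets $K\cup N[Y]$. By the first paragraph, every such set meets $K\cup\bigcup_{y\in Y}X_y$, which is therefore a $w$-balanced separator.
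\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G\in\CC_t$. Its cliques have at most $t-1$ vertices, so by Theorem~\ref{thm:cliques} it has a $w$-balanced separator of size at most $15(t-1)$ for every weight function $w$. Lemma~\ref{lem:tw} now gives $\tw(G)\leq 45(t-1)$.
\end{proof}

We close with the consequence announced in the introduction. The \emph{tree independence number} of a graph is the least $s$ for which it has a tree decomposition in which no bag contains a stable set of size $s+1$. If a graph has, for every weight function of total weight $1$, a balanced separator with no stable set of size $s+1$, then its tree independence number is at most $5s$ (see \cite[Lemma~2.2]{ti3}). So Theorem~\ref{thm:cliques} shows that every graph in $\CC$ has tree independence number at most $75$, which recovers the main theorem of \cite{ti1}.

\begin{thebibliography}{99}

\bibitem{ti1} T. Abrishami, B. Alecu, M. Chudnovsky, S. Hajebi, S. Spirkl, and K. Vu\v{s}kovi\'c. Tree independence number I. (Even hole, diamond, pyramid)-free graphs. \emph{J. Graph Theory} 106 (2024), 923--943.

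\bibitem{tw3} T. Abrishami, M. Chudnovsky, S. Hajebi, and S. Spirkl. Induced subgraphs and tree decompositions III. Three-path-configurations and logarithmic treewidth. \emph{Adv. Comb.} (2022), Paper No.~6.

\bibitem{tw4} T. Abrishami, M. Chudnovsky, S. Hajebi, and S. Spirkl. Induced subgraphs and tree decompositions IV. (Even hole, diamond, pyramid)-free graphs. \emph{Electron. J. Combin.} 30(2) (2023), P2.42. arXiv:2203.06775.

\bibitem{achrs} L. Addario-Berry, M. Chudnovsky, F. Havet, B. Reed, and P. Seymour. Bisimplicial vertices in even-hole-free graphs. \emph{J. Combin. Theory Ser. B} 98 (2008), 1119--1164.

\bibitem{tw11} B. Alecu, M. Chudnovsky, S. Hajebi, and S. Spirkl. Induced subgraphs and tree decompositions XI. Local structure in even-hole-free graphs of large treewidth. arXiv:2309.04390.

\bibitem{cshv} K. Cameron, M. V. G. da Silva, S. Huang, and K. Vu\v{s}kovi\'c. Structure and algorithms for (cap, even hole)-free graphs. \emph{Discrete Math.} 341 (2018), 463--473.

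\bibitem{ti8} M. Chudnovsky, J. Codsi, Ajaykrishnan E S, D. Lokshtanov, and I. Maier. Tree-independence number VIII. 3PC-free graphs have logarithmic tree-independence number. arXiv:2610.28865.

\bibitem{tw15} M. Chudnovsky, P. Gartland, S. Hajebi, D. Lokshtanov, and S. Spirkl. Induced subgraphs and tree decompositions XV. Even-hole-free graphs with bounded clique number have logarithmic treewidth. arXiv:2402.14211.

\bibitem{ti2} M. Chudnovsky, S. Hajebi, D. Lokshtanov, and S. Spirkl. Tree independence number II. Three-path-configurations. \emph{J. Combin. Theory Ser. B} 176 (2026), 74--96. arXiv:2405.00265.

\bibitem{ti3} M. Chudnovsky, S. Hajebi, and N. Trotignon. Tree independence number III. Thetas, prisms and stars. arXiv:2406.13053.

\bibitem{dsv} M. V. G. da Silva and K. Vu\v{s}kovi\'c. Decomposition of even-hole-free graphs with star cutsets and 2-joins. \emph{J. Combin. Theory Ser. B} 103 (2013), 144--183.

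\bibitem{gyarfas} A. Gy\'arf\'as. Problems from the world surrounding perfect graphs. \emph{Zastos. Mat.} 19 (1987), 413--441.

\bibitem{hs} S. Hajebi and S. Spirkl. Tree-alpha and excluding finitely many graphs. arXiv:2605.01223.

\bibitem{hw} D. J. Harvey and D. R. Wood. Parameters tied to treewidth. \emph{J. Graph Theory} 84 (2017), 364--385.

\bibitem{mt} B. Martins and N. Trotignon. (Even hole, triangle)-free graphs revisited. arXiv:2604.01816.

\bibitem{rs} N. Robertson and P. D. Seymour. Graph minors. II. Algorithmic aspects of tree-width. \emph{J. Algorithms} 7 (1986), 309--322.

\bibitem{st} N. L. D. Sintiari and N. Trotignon. (Theta, triangle)-free and (even hole, $K_4$)-free graphs. Part 1: Layered wheels. \emph{J. Graph Theory} 97 (2021), 475--509.

\end{thebibliography}

\end{document}
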